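\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Growth of overlattices]{Resolution of a question about the growth of overlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An overlattice of a uniform tree lattice $\Gamma$ is a discrete group of automorphisms of the tree that contains $\Gamma$. Bass and Lubotzky asked how the number of overlattices grows with the index $n$, and Lim proved the upper bound $n^{O((\log n)^2)}$. By building the amalgam of stabilisers of an overlattice on larger and larger balls, we show that the right order of growth is $n^{\log n}$. The upper bound holds in every connected locally finite graph. For a torsion-free tree lattice of rank $r$ it takes the form $n^{(r-1)\log_2 n+O(1)}$, and the constant $r-1$ is best possible. The lower bound holds, after passing to a subgroup of finite index, in every leafless tree whose automorphism group is not discrete.
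\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the family of discrete groups lying above a given discrete and cocompact group of automorphisms of a tree. Bass and Kulkarni \cite{BK} showed that this family can be infinite, although only finitely many of its members have any given index. The rate at which their number grows has been investigated in \cite{Lim,LT}, where a gap was left between the upper and the lower bounds (see Question~\ref{q}).

Our purpose is to close that gap. A similar setting appears in the work of Conder, Morgan and Poto\v{c}nik \cite{CMP}, who compare a vertex-transitive group of automorphisms of a tree with a discrete overgroup by means of the finite amalgam formed by the stabilisers of the overgroup. In their situation the possible amalgams have been listed. In ours there is no list, and so we count the amalgams instead.

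We first fix the terminology. Groups act on the right, logarithms are to base $2$, and $\T_d$ is the $d$-valent tree. The graphs on which lattices act are simple and have at least one edge, but their quotients may have loops and parallel edges.

\begin{definition}
Let $X$ be a connected locally finite graph. A \emph{uniform lattice} of $X$ is a subgroup $\Gamma$ of $\Aut(X)$ with finite vertex-stabilisers and finitely many orbits on vertices. An \emph{overlattice} of $\Gamma$ is a subgroup of $\Aut(X)$ containing $\Gamma$ with finite index. We write $u_\Gamma(n)$ for the number of overlattices of index $n$, and $U_\Gamma(n)$ for the number of those of index at most $n$. We say that $\Gamma$ has \emph{overlattice growth $n^{\log n}$} if there are positive constants $c$ and $C$ such that
$$n^{c\log n}\le U_\Gamma(n)\le n^{C\log n}\qquad\text{for all large } n.$$
\end{definition}

\begin{remark}
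The automorphism group of a connected locally finite polyhedral complex acts faithfully on the $1$-skeleton of a suitable barycentric subdivision. Upper bounds for graphs therefore apply also to such complexes, and in particular to buildings and to products of trees.
\end{remark}

For uniform lattices of trees, Lim \cite{Lim} proved that $u_\Gamma(n)\le C_0\,n^{C_1(\log n)^2}$. For a particular lattice of $\T_{2p}$ she obtained sharper estimates, including a lower bound of the form $n^{c\log n}$ when $n$ is a power of the prime $p$. Lim and Thomas \cite{LT} extended the upper bound to polyhedral complexes, and gave lower bounds for certain right-angled buildings. We know of no later improvement. (For recent work on the existence of overlattices, see \cite{CV,Shep}.) The exponent $(\log n)^2$ is the one that governs the number of finite groups of order $n$ \cite{Pyber}, so these results leave open whether overlattices can be as plentiful as finite groups. The underlying problem goes back to Bass and Lubotzky \cite{BL}; see also \cite{FHT,Lim,LT}.

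\begin{question}
\label{q}
How fast can the number of overlattices of a uniform lattice grow as a function of the index?
\end{question}

The answer is as follows.

\begin{theorem}
\label{the:solution}
Let $\Gamma$ be a uniform lattice of a connected locally finite graph $X$.
\begin{itemize}
\item[{\rm (a)}] There is a constant $C$ such that $U_\Gamma(n)\le n^{C\log n}$ for all $n\ge2$.
\item[{\rm (b)}] If $X$ is a tree without leaves and $\Aut(X)$ is not discrete, then some subgroup of finite index in $\Gamma$ has overlattice growth $n^{\log n}$, and so do all of its subgroups of finite index.
\end{itemize}
\end{theorem}

If $\Aut(X)$ is discrete, then $\Gamma$ has only finitely many overlattices. The passage to a subgroup in (b) cannot be avoided either. For instance, the discrete $2$-arc-transitive groups of automorphisms of $\T_4$ fall into nine conjugacy classes (see \cite{CMP,Pot}), so each of them has finitely many overlattices.

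The upper bound rests on one observation. Suppose that we know how the elements of an overlattice act on all balls of a given radius. A slightly larger ball is a union of these, so the action of a generator on it has to be assembled from known pieces. The number of choices for each piece is an index in a descending chain of stabilisers, and the product of all these indices is at most the order of a vertex-stabiliser. Alternating between balls around vertices and balls around edges, we obtain the exact constant for free actions.

\begin{theorem}
\label{the:main}
Let $\Gamma$ be a uniform lattice of a connected locally finite graph $X$, acting freely on the vertices and on the edges, and let $r$ be the first Betti number of $X/\Gamma$. Then there is a constant $C$ such that
$$u_\Gamma(n)\le n^{(r-1)\log n+C}\qquad\text{for all } n\ge 2.$$
For every $r\ge2$ there is such a lattice of a tree for which $\log u_\Gamma(2^k)=(r-1)k^2+O(k)$.
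\end{theorem}

For a tree, the hypothesis says that $\Gamma$ is a free group of rank $r$. For the most familiar lattices of regular trees, there is no need to pass to a subgroup.

\begin{theorem}
\label{the:regular}
Let $d\ge3$. A uniform lattice $\Gamma$ of $\T_d$ has overlattice growth $n^{\log n}$ in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $\Gamma$ acts regularly on the vertices;
\item[{\rm (b)}] $\Gamma$ is torsion-free, and $d$ is even or $\T_d/\Gamma$ has a perfect matching.
\end{itemize}
Moreover, if $\Gamma$ is the free group of rank $r\ge2$ acting on its Cayley graph $\T_{2r}$, then
$$\left(r-\tfrac32\right)k^2-O(k)\le\log u_\Gamma(2^k)\le(r-1)k^2+O(k).$$
\end{theorem}

These theorems have a consequence for vertex-transitive graphs.

\begin{corollary}
\label{cor:cor}
Fix $d\ge 3$.
\begin{itemize}
\item[{\rm (a)}] The number of conjugacy classes of vertex-transitive subgroups of $\Aut(\T_d)$ with vertex-stabilisers of order at most $n$ is $n^{\Theta(\log n)}$.
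\item[{\rm (b)}] Up to isomorphism, there are at most $n^{O(\log n)}$ pairs $(X,G)$ in which $X$ is a connected $d$-valent graph and $G$ is a vertex-transitive subgroup of $\Aut(X)$ of order at most $n$.
\end{itemize}
\end{corollary}

The bound in (b) is attained already by Cayley graphs \cite{PSV}. It does not follow directly from the enumeration of boundedly generated groups, because the number of generators of $G$ is not bounded in terms of $d$ \cite{BS}.

Two finer matters are not settled here. We do not characterise the individual lattices whose overlattice growth is slower than $n^{\log n}$, and we do not locate the constant in Theorem~\ref{the:regular} between $r-\frac32$ and $r-1$.

\section{Preliminary observations}
\label{sec:prelim}

If $x$ is a vertex or an edge, then $\Lambda_x$ denotes its setwise stabiliser in $\Lambda$. The pointwise stabiliser of a set $S$ of vertices is denoted by $\Lambda_{(S)}$.

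\begin{lemma}
\label{lem:index}
Suppose that the uniform lattice $\Gamma$ has $m$ orbits in total on vertices and edges, with stabilisers of order at most $q$. If $\Lambda$ is an overlattice of index $n$, then $n/m\le|\Lambda_x|\le qn$ for every vertex or edge $x$.
\end{lemma}

\begin{proof}
The upper bound holds because $|\Lambda_x:\Gamma_x|\le n$. The double cosets $\Lambda_xg\Gamma$ correspond to the orbits of $\Gamma$ on $x^\Lambda$, so there are at most $m$ of them. Each contains at most $|\Lambda_x|$ cosets of $\Gamma$, which gives the lower bound.
\end{proof}

\begin{lemma}
\label{lem:tuples}
If $H$ is a finite group and $\ell\ge\lfloor\log|H|\rfloor$, then at least $(|H|/2)^\ell$ of the $\ell$-tuples of elements of $H$ generate $H$.
\end{lemma}

\begin{proof}
Choose each entry outside the subgroup generated by the earlier ones, as long as this subgroup is proper, and arbitrarily afterwards. There are always at least $|H|/2$ choices, and the order of the subgroup at least doubles until $H$ is reached.
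\end{proof}

The next lemma is a form of Kraft's inequality.

\begin{lemma}
\label{lem:forest}
Consider a finite rooted forest with at most $R$ roots. Suppose that for every leaf, the product of the numbers of children of its proper ancestors is at most $B$. Then there are at most $RB$ leaves.
\end{lemma}

\begin{proof}
Put mass $1$ on each root, and let every node divide its mass equally among its children. Each leaf receives mass at least $1/B$.
\end{proof}

\begin{lemma}
\label{lem:sub}
Suppose that $c>0$ and that $u_\Gamma(2^k)\ge2^{ck^2}$ for all large multiples $k$ of $4$. Then for each subgroup $\Delta$ of finite index in $\Gamma$, there is $c'>0$ such that $U_\Delta(n)\ge n^{c'\log n}$ for all large $n$.
\end{lemma}

\begin{proof}
Every overlattice of $\Gamma$ is an overlattice of $\Delta$. Take the largest multiple $k$ of $4$ with $|\Gamma:\Delta|\,2^k\le n$, and note that $k=\log n-O(1)$.
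\end{proof}

We shall also use the following facts about $V=\FF_2^k$, for $k\ge2$. The group $\GL(V)$ has order at least $2^{k^2-2}$. It contains a \emph{Singer cycle}, that is, an element of order $2^k-1$. Such an element acts irreducibly on $V$, and its centraliser in $\GL(V)$ has order $2^k-1$.

\section{Stabilisers and a reduction to balls}
\label{sec:balls}

In this section we prove the upper bounds. Let $\Gamma$ be a uniform lattice of $X$, and fix a linearly ordered set $\cF$ of representatives for its orbits on vertices and on edges. Let $m=|\cF|$, let $q$ be the largest order of $\Gamma_x$ for $x\in\cF$, and let $d\ge2$ be an upper bound on the valencies. Fix $n\ge2$ and put $\ell=\lfloor\log(qn)\rfloor$.

We regard the vertices and edges of $X$ as the nodes of its barycentric subdivision, and write $x\sim y$ if they are adjacent there. A vertex is said to have \emph{type $j$} for every even $j$, and an edge for every odd $j$. If $x$ has type $j$, let $C_j(x)$ be the set of vertices of $X$ at distance at most $j$ from $x$ in the subdivision. Thus $C_1(e)$ consists of the ends of the edge $e$, and $C_2(v)$ consists of the vertex $v$ and its neighbours. If $j\ge1$ and $x$ has type $j+1$, then
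\begin{equation}
\label{eq:balls}
C_{j-1}(x)\subseteq C_j(y)\ \text{ whenever } y\sim x,\qquad\text{and}\qquad C_{j+1}(x)=\bigcup_{y\sim x}C_j(y).
\end{equation}

\begin{definition}
A \emph{marking} of an overlattice $\Lambda$ of index $n$ is a family of elements $g_{x,i}\in\Lambda$, for $x\in\cF$ and $0\le i\le\ell$, such that
\begin{itemize}
\item $g_{x,0}$ maps $x$ to the first member of $\cF$ in the orbit $x^\Lambda$, and
\item $g_{x,1},\dots,g_{x,\ell}$ generate $\Lambda_x$.
\end{itemize}
For $j\ge2$, the \emph{$j$-th truncation} of the marking is the family obtained by restricting $g_{x,i}$ to $C_j(x)$ if $x$ has type $j$, and to $C_{j-1}(x)$ otherwise.
\end{definition}

By Lemmas~\ref{lem:index} and~\ref{lem:tuples}, every overlattice of index $n$ has a marking, and indeed it has at least $(n/2m)^{m\ell}$ of them. Let $\cR_j(\Lambda)$ be the set of all pairs $(y,g|_{C_j(y)})$, where $y$ has type $j$ and $g\in\Lambda$.

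\begin{lemma}
\label{lem:determine}
A marking of $\Lambda$ determines $\Lambda$, and its $j$-th truncation determines $\cR_j(\Lambda)$.
\end{lemma}

\begin{proof}
Let $y$ have type $j$ and let $g\in\Lambda$. Choose $\gamma,\delta\in\Gamma$ so that $x=y^\gamma$ and $x'=y^{g\delta}$ lie in $\cF$. These two nodes are in the same orbit of $\Lambda$, so $g_{x,0}$ and $g_{x',0}$ map them to the same member of $\cF$. Hence
\begin{equation}
\label{eq:word}
g=\gamma\, w\, g_{x,0}\, g_{x',0}^{-1}\,\delta^{-1},
\end{equation}
where $w\in\Lambda_x$ is a word in $g_{x,1},\dots,g_{x,\ell}$. In particular, $\Lambda$ is generated by $\Gamma$ and the marking.

Now $\gamma$ maps $C_j(y)$ onto $C_j(x)$, the letters of $w$ preserve $C_j(x)$, and $g_{x,0}$ and $g_{x',0}$ map $C_j(x)$ and $C_j(x')$ onto the same set. So the restriction of \eqref{eq:word} to $C_j(y)$ can be computed from $\Gamma$ and the $j$-th truncation. Conversely, the truncation shows which $x,x'\in\cF$ of type $j$ lie in the same orbit of $\Lambda$, and for these every product of the form \eqref{eq:word} lies in $\Lambda$.
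\end{proof}

For $j\ge2$, a node $x$ of type $j+1$ and a node $y\sim x$, put
$$\kappa_j(x,y)=\big|\Lambda_{(C_{j-1}(x))}:\Lambda_{(C_j(y))}\big|.$$
This is the number of pairs $(y,f)\in\cR_j(\Lambda)$ for which $f$ is the identity on $C_{j-1}(x)$. By Lemma~\ref{lem:determine}, it depends only on the $j$-th truncation of a marking of $\Lambda$.

\begin{lemma}
\label{lem:branch}
Let $\tau$ be the $j$-th truncation of a marking of $\Lambda$. The markings with $j$-th truncation $\tau$, taken over all overlattices of index $n$, have at most
$$\prod_{x}\,\prod_{y\sim x}\kappa_j(x,y)^{\ell+1}$$
different $(j+1)$-th truncations, where $x$ runs over the members of $\cF$ of type $j+1$.
\end{lemma}

\begin{proof}
All the overlattices concerned have the same set $\cR_j$, by Lemma~\ref{lem:determine}. To pass to the next truncation we must extend $g_{x,i}$ from $C_{j-1}(x)$ to $C_{j+1}(x)$, for each $x\in\cF$ of type $j+1$ and each $i$. By \eqref{eq:balls}, it is enough to give the restriction $f$ of $g_{x,i}$ to $C_j(y)$ for each $y\sim x$. The pair $(y,f)$ lies in $\cR_j$, and the restriction of $f$ to $C_{j-1}(x)$ is prescribed by $\tau$. The elements of $\Lambda$ with this prescribed restriction form a coset of $\Lambda_{(C_{j-1}(x))}$, so there are $\kappa_j(x,y)$ possibilities for $f$.
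\end{proof}

\begin{lemma}
\label{lem:upper}
There is a constant $C$, independent of $n$, such that $u_\Gamma(n)\le n^{C\log n}$. If $\Gamma$ acts freely on vertices and edges, with $\nu$ and $\varepsilon$ orbits respectively, then $C$ can be chosen so that also
$$u_\Gamma(n)\le n^{(\varepsilon-\nu)\log n+C}.$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be an overlattice of index $n$. For $x\sim y$, let $\pi(x,y)$ be the product of the numbers $\kappa_j(x,y)$ over all $j\ge2$ such that $y$ has type $j$. This function is invariant under $\Gamma$. If $v$ is an end of the edge $e$, then the factors of $\pi(e,v)$ and $\pi(v,e)$ are, alternately, the successive indices of the pointwise stabilisers along the chain
$$C_1(e)\subseteq C_2(v)\subseteq C_3(e)\subseteq C_4(v)\subseteq\cdots.$$
The union of this chain is the vertex-set of $X$, and so
\begin{equation}
\label{eq:telescope}
\pi(v,e)\,\pi(e,v)=|\Lambda_{(C_1(e))}|\le qn.
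\end{equation}
Put $\Pi(\Lambda)=\prod_{x\in\cF}\prod_{y\sim x}\pi(x,y)$, and let $\Pi$ be the largest value of $\Pi(\Lambda)$. By \eqref{eq:telescope} we have $\Pi\le(qn)^{md}$.

Take any finite set of $N$ overlattices of index $n$, together with all of their markings. There are finitely many of these markings, so their $J$-th truncations are pairwise distinct for some $J\ge 2$. The $j$-th truncations for $2\le j\le J$ form a rooted forest, in which the children of a truncation are its extensions. By Lemma~\ref{lem:determine}, this forest has at least $N\max\{1,(n/2m)^{m\ell}\}$ leaves. Since each $g_{x,i}$ maps $x$ into $\cF$, there are at most $(m\,d!)^{m(\ell+1)}$ roots. Lemmas~\ref{lem:forest} and~\ref{lem:branch} now give
\begin{equation}
\label{eq:count}
N\max\{1,(n/2m)^{m\ell}\}\le(m\,d!)^{m(\ell+1)}\,\Pi^{\ell+1}.
\end{equation}
As $\ell=\log n+O(1)$, the first assertion follows.

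Suppose now that the action is free, so that $q=1$, $\ell=\lfloor\log n\rfloor$ and $m=\nu+\varepsilon$. The group $\Gamma$ has $2\varepsilon$ orbits on incident pairs $(v,e)$. The pairs with $v\in\cF$ represent each of these orbits exactly once, and so do the pairs with $e\in\cF$. Hence \eqref{eq:telescope} gives $\Pi\le n^{2\varepsilon}$. Substituting this in \eqref{eq:count}, we obtain
$$N\le c^{\ell+1}\,n^{2\varepsilon(\ell+1)-(\nu+\varepsilon)\ell}=c^{\ell+1}\,n^{(\varepsilon-\nu)\ell+2\varepsilon}$$
for a constant $c$. Since $c^{\ell+1}=n^{O(1)}$, the second assertion follows.
\end{proof}

\section{Amalgams containing a given lattice}
\label{sec:amalgams}

We now construct overlattices. Let $A$ be a finite connected graph of finite groups, with groups $A_x$. The \emph{index} of an edge $e$ at an end $v$ is $|A_v:A_e|$. The fundamental group $\pi_1(A)$ acts on a locally finite tree, the Bass--Serre tree, with quotient $A$. We need the following standard facts (see \cite{Bass,BK,Serre}).
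\begin{enumerate}
\item The group $\pi_1(A)$ is virtually free. The kernel of its action on the tree corresponds to the largest family of normal subgroups $N_x\le A_x$ such that every edge embedding $A_e\to A_v$ maps $N_e$ onto $N_v$.
\item The tree depends only on the underlying graph and the indices. More generally, $A'$ and $A$ have isomorphic trees if there is a \emph{covering} $A'\to A$. By this we mean a graph map such that, for every vertex $v$ of $A'$, the index of each edge $e$ at the image of $v$ is the sum of the indices at $v$ of the edges above $e$.
\item Suppose that $A$ and $\tilde A$ have the same underlying graph, and that there are inclusions $A_x\le\tilde A_x$ which commute with the edge embeddings and induce bijections $A_v/A_e\to\tilde A_v/\tilde A_e$. Then $\pi_1(A)$ embeds in $\pi_1(\tilde A)$ with index $|\tilde A_v:A_v|$, and the two trees are equivariantly isomorphic.
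\item Any two uniform lattices of a tree become commensurable after one of them is conjugated by a suitable automorphism of the tree \cite[Section 4]{BK}.
\end{enumerate}

We deal first with an arbitrary tree. The dihedral groups in the next proof are a variant of the cyclic groupings of \cite{BK}.

\begin{lemma}
\label{lem:seed}
Let $T$ be a tree without leaves that has a uniform lattice, and suppose that $\Aut(T)$ is not discrete. Then the barycentric subdivision of $T$ is the Bass--Serre tree of a finite graph of groups $A$, all of order at most $2$, that has connected subgraphs $Z$ and $Y$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] All groups on $Z$ are trivial, and $Z$ has first Betti number at least $2$.
\item[{\rm (ii)}] All groups on $Y$ have order $2$. Either $Y$ contains a cycle, or there are two distinct incident pairs $(e,y)$ with $y\in Y$ and $A_e=1$.
\end{itemize}
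\end{lemma}

\begin{proof}
Since $T$ is not a line, subdividing it does not change its automorphism group. So we replace $T$ by its subdivision. Then $\Aut(T)$ preserves the two parts of the bipartition, and no edge is inverted.

There is a vertex $x$ of valency at least $3$ whose stabiliser in $\Aut(T)$ moves an edge at $x$. Indeed, otherwise an automorphism fixing an edge would fix all adjacent edges, and $\Aut(T)$ would be discrete.

Consider the finite graph $T/\Aut(T)$, where the index $i(e,v)$ of $e$ at $v$ is the number of edges above $e$ at a vertex above $v$. Take a torsion-free uniform lattice of $T$, and let $n_y$ be the number of its orbits above the vertex or edge $y$. Then $n_e=i(e,v)\,n_v$. Put $N_y=M/n_y$, where $M$ is the product of all the $n_y$, so that $N_v=i(e,v)N_e$. Attach the group $(\ZZ/N_y\ZZ)\rtimes\{\pm1\}$ to $y$, and embed edge groups in vertex groups by multiplying the first coordinate by $i(e,v)$. By (2), the fundamental group acts on $T$, and it induces a uniform lattice $\Lambda_0$. We may assume that the stabiliser of $x$ acts on some set of $i\ge2$ edges as the group of all maps $z\mapsto\pm z+c$ on $\ZZ/i\ZZ$. This group has even order, so $\Lambda_0$ contains an involution $\iota$ fixing $x$.

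Let $\Phi$ be a torsion-free normal subgroup of finite index in $\Lambda_0$, and let $X=T/\Phi$. This graph has no leaves and is not a cycle, so its Betti number is at least $2$. By making $\Phi$ smaller, we may assume that it is at least $3$. The element $\iota$ induces an involution of $X$. Let $B$ be the graph of groups of $\Phi\la\iota\ra$. Its underlying graph is $X/\la\iota\ra$, with groups of order $2$ on the images of the fixed vertices and edges, and trivial groups elsewhere.

The involution moves some edge $\tilde f$ that lies on a cycle of $X$. For otherwise it would also fix every remaining edge, as each of these is a bridge separating two cycles. Let $\tilde v$ and $\tilde w$ be the ends of $\tilde f$, and let $f$, $v$ and $w$ be the images in $B$. Then $B_f=1$. Give $X$ trivial groups, and form $A$ from the disjoint union of $B$ and $X$ by replacing $f$ and $\tilde f$ with two edges $\{v,\tilde w\}$ and $\{\tilde v,w\}$ having trivial groups. The subgraph $Z=X-\tilde f$ is connected and satisfies (i). Hence $A$ is connected. The natural map $A\to B$ is a covering, so the tree of $A$ is $T$.

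The vertices and edges of $A$ with groups of order $2$ form a subgraph. Let $Y$ be its component containing the image of $x$, and suppose that $Y$ has no cycle. If $Y$ is a single vertex, then the edges at this vertex have trivial groups and index $2$. There are at least two of them, because $x$ has valency at least $3$. Otherwise $Y$ has two leaves. At each of them, the edge of $Y$ has index $1$, so there is another edge because $T$ has no leaves, and this edge has trivial group. This proves (ii).
\end{proof}

\begin{lemma}
\label{lem:twist}
Let $A$ be as in Lemma~\ref{lem:seed}. Then $\Delta=\pi_1(A)$ is a uniform lattice of $T$, and $u_\Delta(2^k)\ge2^{k^2-k-2}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
The action of $\Delta$ is faithful, because some vertex groups are trivial. Let $V=\FF_2^k$, let $\chi$ be a non-zero linear functional on $V$, and let $\alpha$ be a Singer cycle. Choose two edges $f_1$ and $f_2$ of $Z$ outside a spanning tree of $Z$. If $Y$ contains a cycle, let $e$ be an edge of the cycle and let $y$ be an end of $e$. Otherwise let $(e,y)$ and $(e',y')$ be the two pairs in (ii). Write $A_y=\la\iota\ra$.

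For $\beta\in\GL(V)$, define a graph of groups $\tilde A$ by $\tilde A_x=V\times A_x$. Each edge embedding is the product of the identity of $V$ with the embedding in $A$, apart from three exceptions. At one end of $f_1$ we use $\alpha$, at one end of $f_2$ we use $\beta$, and at the end $y$ of $e$ we use
$$(a,g)\mapsto(a,\,g\,\iota^{\chi(a)}).$$
The hypotheses of (3) hold. (For the last embedding, note that if $A_e=1$ then its image has index $2$ and does not contain $\iota$.) So $\Lambda_\beta=\pi_1(\tilde A)$ acts on $T$ and contains $\Delta$ with index $2^k$.

Fix a vertex $z$ of $Z$ and a lift of it to the tree. The stabiliser of the lift in $\Lambda_\beta$ is $V$. The loops in $Z$ based at $z$ and corresponding to $f_1$ and $f_2$, suitably oriented, give two elements of $\Delta$ that act on $V$ by conjugation as $\alpha$ and $\beta$. These two elements do not depend on $\beta$.

We show that $\Lambda_\beta$ is faithful. Let $(N_x)$ be its kernel, as in (1). Then $N_z$ is an $\alpha$-invariant subgroup of $V$. If the kernel is non-trivial, it follows that $N_z=V$, and that every $N_x$ has order $2^k$. Every edge embedding maps $V$ onto $V$, except for the one at $(e,y)$, which does not. So it is enough to prove that $N_e=V$ and $N_y=V$.
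\begin{itemize}
\item If $e$ lies on a cycle, then $A-e$ is connected. Hence $N_x=V$ at every vertex $x$, and the other end of $e$ shows that $N_e=V$.
\item Otherwise $A_e$ and $A_{e'}$ are trivial, so $N_e=V$ and $N_{e'}=V$. Hence $N_{y'}=V$, and moving along $Y$ gives $N_y=V$.
\end{itemize}
In both cases we have a contradiction. Thus $\Lambda_\beta$ is an overlattice of $\Delta$.

If $\Lambda_\beta=\Lambda_{\beta'}$ as subgroups of $\Aut(T)$, then comparing the stabilisers of the lift of $z$ gives an element of $\GL(V)$ that centralises $\alpha$ and conjugates $\beta$ to $\beta'$. There are therefore at least $|\GL(V)|/2^k$ different overlattices.
\end{proof}

For the rest of this section, let $\Gamma$ act regularly on the vertices of $\T_d$, where $d\ge3$, and fix a vertex $v$. The $d$ elements of $\Gamma$ that map $v$ to its neighbours will be called the \emph{standard generators}. The tree is the Cayley graph of $\Gamma$ with respect to them, so
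$$\Gamma=\Gamma_0*\la t_1\ra*\dots*\la t_b\ra,$$
where $b\ge1$, each $t_i$ is a standard generator of order $2$ or $\infty$, and $\Gamma_0$ is generated either by one standard generator $a$ of infinite order or by two standard generators $a$ and $a'$ of order $2$.

\begin{lemma}
\label{lem:regular}
Let $P$ be a finite group, $P_0$ a subgroup of index $2$, and $h$ an involution in $P\setminus P_0$. Let $\sigma\in\Aut(P_0)$ and $\alpha_1,\dots,\alpha_b\in\Aut(P)$, where $\sigma^2=1$, and $\alpha_i^2=1$ whenever $t_i^2=1$. Suppose that no non-trivial subgroup of $P_0$ is invariant under $\sigma$ and all the $\alpha_i$.

Then $\Gamma$ has an overlattice $\Lambda$ of index $|P|$ with $\Lambda_v=P$, in which $t_i$ acts on $P$ as $\alpha_i$ and an involution $s$ acts on $P_0$ as $\sigma$. Here $s=ah$ if $a$ has infinite order, and $s=a$ otherwise.
\end{lemma}

\begin{proof}
Let
$$\Lambda=\big(P\rtimes(\la t_1\ra*\dots*\la t_b\ra)\big)*_{P_0}\big(P_0\rtimes\la s\ra\big).$$
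This is the fundamental group of a graph of groups with a central vertex $P$. It has a loop for each $t_i$ of infinite order, an edge leading to $P\rtimes\la t_i\ra$ for each involution $t_i$, and an edge with group $P_0$ leading to $P_0\rtimes\la s\ra$. The lifts of the outer vertices have valency $2$. Suppressing them leaves a $d$-valent tree on the right cosets of $P$, in which the neighbours of $P$ are $Ps$, $Psh$ and the cosets $Pt_i^{\pm1}$.

Map $\Gamma$ to $\Lambda$ by $t_i\mapsto t_i$, together with $a\mapsto sh$ or $(a,a')\mapsto(s,hsh)$ as appropriate. The images of the standard generators carry $P$ to its $d$ distinct neighbours. So the induced equivariant map from $\T_d$ to this tree is a graph covering, and hence an isomorphism. Thus $\Gamma$ embeds in $\Lambda$ as a regular subgroup, of index $|P|$. The kernel of the action of $\Lambda$ is a normal subgroup contained in the stabiliser $P_0$ of the arc $(P,Ps)$, so it is trivial by hypothesis.
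\end{proof}

The groups $P$ in the first part of the next lemma are of a kind familiar from the work of Glauberman \cite{Gla} and Djokovi\'c \cite{Djo}, and $p$-groups with a shift symmetry are also behind the lower bound in \cite{Lim}.

\begin{lemma}
\label{lem:families}
If $k$ is a positive multiple of $4$, then $u_\Gamma(2^k)\ge2^{k^2/32-k}$. If $\Gamma$ is free of rank $r$, then $\log u_\Gamma(2^k)\ge(r-\frac32)k^2-O(k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Write $k=4m$. For each $\delta$ with $3m\le\delta<4m$, choose a subset $S_\delta$ of $\{m,\dots,\delta-m\}$ that is invariant under $p\mapsto\delta-p$. There are at least $2^{m/2}$ choices for each $\delta$, and so at least $2^{k^2/32}$ in all. Put $S_\delta=\emptyset$ for $\delta<3m$, and let
$$P=\Big\la e_1,\dots,e_k\ \Big|\ e_i^2=1,\ \ [e_i,e_j]=\prod_{p\in S_{j-i}}e_{i+p}\ \ (i<j)\Big\ra.$$
The generators occurring on the right-hand sides have subscripts in $\{m+1,\dots,3m\}$. Such a subscript differs from every other by less than $3m$, so these generators are central. It follows that every element of $P$ has the form $e_1^{x_1}\cdots e_k^{x_k}$ with $x\in\FF_2^k$.

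To see that this form is unique, let $\omega$ be the bilinear map from $\FF_2^k\times\FF_2^k$ to $\FF_2^k$ defined on the standard basis by $\omega(e_j,e_i)=\sum_{p\in S_{j-i}}e_{i+p}$ for $i<j$, and by $\omega(e_j,e_i)=0$ for $i\ge j$. The values of $\omega$ lie in its left and right radicals. Hence $x*y=x+y+\omega(x,y)$ is a group operation on $\FF_2^k$, and the basis vectors generate this group and satisfy the relations. So $|P|=2^k$. In the same way, $P_0=\la e_1,\dots,e_{k-1}\ra$ has order $2^{k-1}$ and is defined by the relations that involve only these generators.

By the symmetry of the sets $S_\delta$, the maps $\alpha_1\colon e_i\mapsto e_{k+1-i}$ and $\sigma\colon e_i\mapsto e_{k-i}$ define automorphisms of $P$ and $P_0$ respectively, and both have order $2$. Their composite $\sigma\alpha_1$ sends $e_i$ to $e_{i+1}$ for $i<k$. Applied repeatedly, it carries every non-trivial element of $P_0$ out of $P_0$. So Lemma~\ref{lem:regular} applies, with $h=e_k$ and with $\alpha_i=1$ for $i>1$.

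Suppose that we are given the resulting overlattice $\Lambda$ and the element $h\in\Lambda_v$. Then $s$ is known. Conjugating $h$ alternately by $t_1$ and $s$ gives $e_1,e_{k-1},e_2,e_{k-2},\dots$, so we recover all the $e_i$, and hence the sets $S_\delta$. As there are at most $2^k$ candidates for $h$, the first assertion follows.

Now let $\Gamma$ be free, so that $b=r-1$. Fix $P=\FF_2^k$, a hyperplane $P_0$, a vector $h\notin P_0$ and a Singer cycle $\alpha_1$. Lemma~\ref{lem:regular} applies to arbitrary $\alpha_2,\dots,\alpha_{r-1}\in\GL(P)$ and any involution $\sigma\in\GL(P_0)$. An involution of $P_0$ with $j=\lfloor(k-1)/2\rfloor$ Jordan blocks of size $2$ has a centralising algebra of dimension $j^2+(k-1-j)^2\le k^2/2$, so it has at least $2^{k^2/2-O(k)}$ conjugates. Thus there are at least $2^{(r-3/2)k^2-O(k)}$ choices in all. The conjugates of $h$ under the powers of $t_1$ span $P$. So once again $\Lambda$ and $h$ determine the choices made, and each overlattice arises at most $2^k$ times.
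\end{proof}

\section{Proof of the theorems and Corollary~\ref{cor:cor}}
\label{sec:proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{the:solution}]
Part (a) follows by summing the first bound in Lemma~\ref{lem:upper} over the indices up to $n$. For (b), take the lattice $\Delta$ of Lemma~\ref{lem:twist}. By (4), after replacing it with a conjugate we may assume that $\Gamma\cap\Delta$ has finite index in both $\Gamma$ and $\Delta$. By Lemma~\ref{lem:sub} and part (a), every subgroup of finite index in $\Gamma\cap\Delta$ has overlattice growth $n^{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The upper bound is the second assertion of Lemma~\ref{lem:upper}, since $\varepsilon-\nu=r-1$.

For sharpness, let $\Gamma$ be free of rank $r$, and let $T$ be its Cayley tree with two leaves attached at every vertex. The automorphisms of $T$ that move only leaves form a normal subgroup $L$ of $\Aut(T)$, which we identify with the space of all functions $\Gamma\to\FF_2$.

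Make $V=\FF_2^k$ into a $\Gamma$-module by letting the first free generator act as a fixed Singer cycle and the others act arbitrarily. This gives at least $|\GL(V)|^{r-1}/2^k$ pairwise non-isomorphic irreducible modules. If $\chi$ is a non-zero functional on $V$, then sending $a\in V$ to the function $\gamma\mapsto\chi(a\gamma^{-1})$ embeds the module in $L$. The group $V\Gamma$ is an overlattice of index $2^k$, and its intersection with $L$ is $V$. Non-isomorphic modules therefore give different overlattices, and $\log u_\Gamma(2^k)\ge(r-1)k^2-O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:regular}]
Case (a) follows from Lemmas~\ref{lem:families} and~\ref{lem:sub}, with Theorem~\ref{the:solution}(a).

In case (b), the quotient $\T_d/\Gamma$ is a finite $d$-valent graph. If $d$ is odd, set a perfect matching aside. By Petersen's theorem, the remaining edges can be partitioned into $2$-factors. Orienting their cycles makes $\T_d/\Gamma$ a Schreier graph of a free product of $\lfloor d/2\rfloor$ infinite cyclic groups and, if $d$ is odd, one group of order $2$. Hence $\Gamma$ has finite index in a lattice that is regular on vertices, and the same two lemmas apply.

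The last assertion combines Lemma~\ref{lem:families} with Theorem~\ref{the:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cor}]
Let $\Lambda\le\Aut(\T_d)$ be vertex-transitive, with vertex-stabiliser $P$ of order at most $n$. Through its action on the subdivided tree, $\Lambda$ is the fundamental group of a finite graph of groups whose orders divide $2|P|$. Each of these groups acts freely on a set of size $2|P|$. Any two free actions of a finite group on this set are isomorphic, so these actions can be matched along the edges. This gives an action of $\Lambda$ in which every finite subgroup acts freely.

A point-stabiliser $\Gamma$ in this action is torsion-free and has index at most $2|P|$. Hence $\T_d/\Gamma$ has at most two vertices. It follows that $\Gamma$ is free of rank less than $d$, and lies in one of finitely many conjugacy classes of subgroups of $\Aut(\T_d)$. Theorem~\ref{the:solution}(a) now gives the upper bound in (a).

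For the lower bound, let $\Gamma$ be regular on vertices. Its overlattices of index at most $n$ are vertex-transitive, with stabilisers of order at most $n$, and there are at least $n^{c\log n}$ of them when $n$ is large. Suppose that $\Lambda$ and $\Lambda^g$ are two of these. We may assume that $g$ fixes $v$. Then $g$ is determined by the conjugates under $g^{-1}$ of the $d$ standard generators of $\Gamma$. These conjugates are elements of $\Lambda$ mapping $v$ to a neighbour, and $\Lambda$ has at most $dn$ such elements. So each conjugacy class contains at most $(dn)^d$ of the overlattices, which proves (a).

For (b), lift $G$ to the universal cover $\T_d$ of $X$. This gives a vertex-transitive group $\Lambda$, with stabilisers of order at most $n$, and a normal subgroup $N$ such that $X=\T_d/N$ and $G=\Lambda/N$. By (a), there are $n^{O(\log n)}$ possibilities for $\Lambda$ up to conjugacy. For each of them, fix a free subgroup $\Gamma$ of rank less than $d$ and index at most $2n$, as in the first two paragraphs.

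By a theorem of Lubotzky \cite{Lub}, a free group of fixed finite rank has at most $n^{O(\log n)}$ normal subgroups of index at most $n$. This bounds the number of possibilities for $N\cap\Gamma$. Finally, $|N:N\cap\Gamma|\le2n$, so $N$ is generated by $N\cap\Gamma$ and at most $\log(2n)$ of the cosets of $N\cap\Gamma$ in $\Lambda$. There are at most $2n^2$ such cosets, and (b) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~Barbieri and P.~Spiga, On the number of generators of groups acting arc-transitively on graphs, \emph{Australas. J. Combin.} \textbf{90} (2024).

\bibitem{Bass} H.~Bass, Covering theory for graphs of groups, \emph{J. Pure Appl. Algebra} \textbf{89} (1993), 3--47.

\bibitem{BK} H.~Bass and R.~Kulkarni, Uniform tree lattices, \emph{J. Amer. Math. Soc.} \textbf{3} (1990), 843--902.

\bibitem{BL} H.~Bass and A.~Lubotzky, \emph{Tree Lattices}, Progress in Mathematics 176, Birkh\"auser, 2001.

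\bibitem{CV} P.-E.~Caprace and J.~Vast, Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups, arXiv:2607.14856.

\bibitem{CMP} M.~Conder, L.~Morgan and P.~Poto\v{c}nik, Resolution of a conjecture about linking ring structures, arXiv:2305.04261.

\bibitem{Djo} D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, \emph{Proc. Amer. Math. Soc.} \textbf{80} (1980), 22--26.

\bibitem{FHT} B.~Farb, C.~Hruska and A.~Thomas, Problems on automorphism groups of nonpositively curved polyhedral complexes and their lattices, in \emph{Geometry, Rigidity, and Group Actions}, University of Chicago Press, 2011, 515--560.

\bibitem{Gla} G.~Glauberman, Isomorphic subgroups of finite $p$-groups. I, \emph{Canad. J. Math.} \textbf{23} (1971), 983--1022.

\bibitem{Lim} S.~Lim, Counting overlattices in automorphism groups of trees, \emph{Geom. Dedicata} \textbf{118} (2006), 1--21.

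\bibitem{LT} S.~Lim and A.~Thomas, Counting overlattices for polyhedral complexes, \emph{Topology Proc.} \textbf{36} (2010), 229--247.

\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, \emph{J. Algebra} \textbf{238} (2001), 194--199.

\bibitem{Pot} P.~Poto\v{c}nik, A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams of index $(4,2)$, \emph{European J. Combin.} \textbf{30} (2009), 1323--1336.

\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, Asymptotic enumeration of vertex-transitive graphs of fixed valency, \emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 221--240.

\bibitem{Pyber} L.~Pyber, Enumerating finite groups of given order, \emph{Ann. of Math.} \textbf{137} (1993), 203--220.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shep} S.~Shepherd, Common overlattices in trees and trees with fins, arXiv:2602.14646.

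\end{thebibliography}

\end{document}
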